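\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\mean}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\sd}[1]{\sigma\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\title{A first-moment proof of the\\ entropy-driven cutoff criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lancia, Nardi and Scoppola gave a criterion for cutoff, valid without
reversibility, in terms of the hitting times of nested sets on which the
stationary measure concentrates. We prove their main theorem by taking the
expectation of one elementary inequality, which holds along every
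trajectory. The argument keeps their time scales, gives an explicit error
term, and shows that their hypothesis comparing the variances of the hitting
times can be deleted. Their cutoff corollary follows from the same
inequality and the strong Markov property.
\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

This paper gives a short proof of the sufficient condition for cutoff found
by Lancia, Nardi and Scoppola~\cite{LNS}. A family of Markov chains has
cutoff when its distance from equilibrium stays near one up to a certain
moment, the \textit{cutoff-time}, and then falls to near zero within a much
shorter period, the \textit{cutoff-window}. Introductions to the subject can
be found in~\cite{Dia,LPW}.

The main results of~\cite{LNS}, Theorem~1.2 and Corollary~1.3 in the
numbering of the arXiv version, locate the cutoff at the mean time needed to
hit the smallest of a family of nested sets. The original proof shows that
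the hitting time of each larger set is concentrated as well, and it needs an
assumption on the variance of each of them. We use instead that the delay
between hitting a larger set and hitting the smallest one is non-negative,
so that its mean is enough to control it. This removes both the assumption
and the estimates that depend on it.

Section~\ref{sec:framework} fixes the notation and Section~\ref{sec:times}
reviews earlier work. The results are stated in Section~\ref{sec:key} and
compared with the original ones in Section~\ref{sec:discussion}.
Section~\ref{sec:proof} contains the proofs, which quote no result
from~\cite{LNS}. Two examples are worked out in Section~\ref{sec:apps}.

\subsection{Framework and notation}
\label{sec:framework}

For each $n$, let $X_n^t$ be a discrete-time Markov chain on a finite set
$\Omega_n$, with transition matrix $P_n$, unique stationary measure $\pi_n$
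and a given initial law $\mu_n^0$. We call this a \textit{family of Markov
chains}. The law of $X_n^t$ is $\mu_n^t$, and its total variation distance
from equilibrium is
\begin{equation}
  \label{eq:tv}
  D_n(t)=\max_{S\subseteq\Omega_n}\left[\pi_n(S)-\mu_n^t(S)\right].
\end{equation}
Write $t_+=\max\{t,0\}$. For real $t$, the symbols $X_n^t$, $\mu_n^t$ and
$D_n(t)$ refer to the time $\lfloor t_+\rfloor$. The word
\textit{eventually} means for all $n$ beyond a threshold, which may depend
on the parameter $\theta$ used below. The standard deviation of a random
variable $Y$ is $\sd{Y}$.

\begin{dfn}[see~\cite{AD,Dia}]
  \label{def:cutoff}
  The family has \textit{cutoff}, with cutoff-time $a_n$ and cutoff-window
  $b_n$, if $b_n/a_n\to0$ and
  \[
    \lim_{\theta\to\infty}\liminf_{n\to\infty}D_n(a_n-\theta b_n)=1,
    \qquad
    \lim_{\theta\to\infty}\limsup_{n\to\infty}D_n(a_n+\theta b_n)=0.
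  \]
\end{dfn}

\begin{rmk}
  \label{rmk:random}
  If $\xi$ is a random variable, $D_n(\xi)$ is the deterministic function
  $D_n$ evaluated at $\xi$. This is the quantity written
  $d_{\mathrm{TV}}(\mu_n^\xi,\pi_n)$ in~\cite{LNS}. It is not the distance
  between $\pi_n$ and the law of the chain stopped at $\xi$.
\end{rmk}

\subsection{Cutoff-times and hitting-times}
\label{sec:times}

The link between cutoff and concentrated hitting times has a long history.
Mart\'inez and Ycart~\cite{MY} established it for chains on a countable
space started far away. For birth-and-death chains it was developed by
Barrera, Bertoncini and Fern\'andez~\cite{BBF}, by Ding, Lubetzky and
Peres~\cite{DLP}, and by Chen and Saloff-Coste~\cite{CS}. Basu, Hermon and
Peres~\cite{BHP} and Hermon~\cite{Her} characterized cutoff for reversible
chains through hitting times of large sets. The criterion of~\cite{LNS}
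does not require reversibility. Its name comes from chains with uniform
stationary measure, where the nested sets are unions of the classes of
states that carry most of the entropy. We know of no earlier proof of this
criterion other than the original one.

Two standard ideas from this literature appear below. The first is that a
chain which has not yet hit a set of large stationary measure is far from
equilibrium; see~\cite{LNS}, \cite[Lemma~3.1]{CS}
and~\cite[Corollary~3.1]{BHP}. The second is to bound the distance from
above by restarting the chain when it enters a set of good starting points,
as in~\cite[Section~1.2]{BHP}. We also use the usual coupling
inequality~\cite{LPW}. Our contribution is the pathwise
bound~\eqref{eq:path}. It takes the place of the Chebyshev-type estimates
that~\cite{LNS}, like~\cite[Section~3]{CS}, applies to the hitting time of
each set separately.

\subsection{Key results}
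\label{sec:key}

The following notions are those of~\cite{LNS}.

\begin{dfn}
  Sets $A_{n,\theta}\subseteq\Omega_n$, $\theta\geq1$, form a
  \textit{family of nested subsets} if, for each $\theta$, eventually
  $A_{n,\theta'}\subseteq A_{n,\theta''}$ for all
  $1\leq\theta'\leq\theta''\leq\theta$. Given a function $h$ with
  $h(\theta)\to0$ as $\theta\to\infty$, the measure $\pi_n$ is
  \textit{$h$-concentrated} on the family if, for each $\theta$, eventually
  $\pi_n(\Omega_n\setminus A_{n,\theta})<h(\theta)$.
\end{dfn}

Let $\zeta_n^\theta$ be the first integer $t\geq0$ with
$X_n^t\in A_{n,\theta}$. It is understood that $\zeta_n^1$ has finite mean
and variance.

\begin{thm}
  \label{thm:main}
  Consider a family of Markov chains, a family of nested subsets on which
  $\pi_n$ is $h$-concentrated, and positive integers $\Delta_n$. Assume that
  \begin{gather}
    \frac{\sd{\zeta_n^1}}{\mean{\zeta_n^1}}\longrightarrow0
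    \quad\text{and}\quad
    \frac{\Delta_n}{\mean{\zeta_n^1}}\longrightarrow0
    \qquad\text{as }n\to\infty,\label{eq:scales}\\
    \ell(\theta):=\limsup_{n\to\infty}
    \frac{\mean{\zeta_n^1-\zeta_n^\theta}}{\theta\Delta_n}\longrightarrow0
    \qquad\text{as }\theta\to\infty.\label{eq:travel}
  \end{gather}
  Set
  \[
    \delta_n=2\left(\Delta_n+\sd{\zeta_n^1}\right),\qquad
    f(\theta)=\min\left\{1,\;h(\theta)+\frac{\ell(\theta)}{2}
    +\frac1\theta\right\},
  \]
  so that $f(\theta)\to0$ as $\theta\to\infty$. Then, for each
  $\theta\geq1$, eventually
  \begin{equation}
    \label{eq:main}
    \mean{D_n\left(\zeta_n^1-\theta\delta_n\right)}\geq1-f(\theta).
  \end{equation}
\end{thm}

Cutoff follows if the chain mixes quickly once it has entered $A_{n,1}$.

\begin{crl}
  \label{crl:cutoff}
  In the setting of Theorem~\ref{thm:main}, suppose that for every
  $z\in A_{n,1}$ there is a coupling $(Z_n^t,W_n^t)$ of two copies of the
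  $n$-th chain, with $Z_n^0=z$ and $W_n^0\sim\pi_n$, in which the copies
  agree from their first meeting time $\gamma_n$ onwards. Suppose that, for
  each $\theta\geq1$, eventually
  \begin{equation}
    \label{eq:coupling}
    \max_{z\in A_{n,1}}
    \prob{\gamma_n>\theta\delta_n\mid Z_n^0=z}\leq g(\theta),
  \end{equation}
  where $g(\theta)\to0$ as $\theta\to\infty$. Then, for each $\theta\geq1$,
  eventually
  \begin{align}
    D_n(t)&\geq1-f(\theta)
    &&\text{for all }t\leq\mean{\zeta_n^1}-\theta\delta_n,\label{eq:lower}\\
    D_n(t)&\leq g(\theta)+\frac1{2\theta}
    &&\text{for all }t\geq\mean{\zeta_n^1}+2\theta\delta_n.\label{eq:upper}
  \end{align}
  In particular the family has cutoff with $a_n=\mean{\zeta_n^1}$ and
  $b_n=O(\delta_n)$.
\end{crl}

\subsection{Discussion of Theorem~\ref{thm:main}}
\label{sec:discussion}

Theorem~\ref{thm:main} and Corollary~\ref{crl:cutoff} contain Theorem~1.2
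and Corollary~1.3 of~\cite{LNS}, with the same $\delta_n$. Those statements
also assume that the upper limit in~\eqref{eq:travel} is a limit, and that
\begin{equation}
  \label{eq:extra}
  \sd{\zeta_n^\theta}\leq\sd{\zeta_n^1}.
\end{equation}
Section~\ref{sec:corridors} shows that~\eqref{eq:extra} does not follow from
the other hypotheses.

The original proof of the theorem conditions on
$\zeta_n^1\geq\theta\delta_n$ and passes to a mixture of the laws $\mu_n^t$.
It controls the conditioning event by Cantelli's inequality and confines
$\zeta_n^1$ to an interval by Chebyshev's inequality. It then applies
Cantelli's inequality to $\zeta_n^\theta$, using~\eqref{eq:extra}, in two
cases according to the relative size of $\Delta_n$ and $\sd{\zeta_n^1}$. The
corollary further requires a two-stage coupling and a separate
theorem~\cite[Theorem~1.1]{LNS} that converts bounds at random times into
bounds at deterministic times.

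None of these steps is needed here. To be in $A_{n,\theta}$ well before the
time $\mean{\zeta_n^1}$, a trajectory must either hit $A_{n,1}$ early or
travel slowly from $A_{n,\theta}$ to $A_{n,1}$, and the hypotheses bound the
mean size of both effects. This gives a lower bound on $D_n$ that is valid
at every time. Averaging it proves the theorem, and reading it at a fixed
time proves~\eqref{eq:lower}.

\begin{rmk}
  The standard deviation enters the proofs only as an upper bound for
  $\mathbb{E}\,|\zeta_n^1-\mathbb{E}[\zeta_n^1]|$. Both results remain true
  with this smaller quantity in place of $\sd{\zeta_n^1}$ throughout.
\end{rmk}

\section{Proof of Main Results}
\label{sec:proof}

We fix $\theta\geq1$, drop the index $n$, and write
\[
  a=\mean{\zeta^1},\qquad \sigma=\sd{\zeta^1},\qquad
  r=\theta\delta=2\theta(\Delta+\sigma).
\]
We take $n$ so large that $A_1\subseteq A_\theta$,
$\pi(\Omega\setminus A_\theta)<h(\theta)$ and $r\leq a$. By~\eqref{eq:scales}
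and~\eqref{eq:travel} we can arrange this together with
$\mean{\zeta^1-\zeta^\theta}/(\theta\Delta)\leq\ell(\theta)+1/\theta$. The
latter bound gives
\begin{equation}
  \label{eq:error}
  \frac{\sigma+\mean{\zeta^1-\zeta^\theta}}{r}
  \leq\frac{\ell(\theta)}{2}+\frac1\theta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For every real $t$ and along every trajectory,
  \begin{equation}
    \label{eq:path}
    r\,\ind{X^{t-r}\in A_\theta}\;\leq\;
    (t-a)_+ +(a-\zeta^1)_+ +(\zeta^1-\zeta^\theta).
  \end{equation}
  Indeed, the three terms on the right are non-negative, the last because
  $A_1\subseteq A_\theta$. If $X^{t-r}\in A_\theta$, then
  $\zeta^\theta\leq(t-r)_+$, and so
  \[
    r\leq\max\{t,r\}-\zeta^\theta\leq\max\{t,a\}-\zeta^\theta
    =(t-a)_+ +(a-\zeta^1)+(\zeta^1-\zeta^\theta).
  \]
  Choosing $S=A_\theta$ in~\eqref{eq:tv} gives
  $1-D(t-r)\leq h(\theta)+\prob{X^{t-r}\in A_\theta}$. Taking expectations
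  in~\eqref{eq:path}, we obtain
  \begin{equation}
    \label{eq:profile}
    1-D(t-r)\leq h(\theta)+
    \frac{(t-a)_+ +\mean{(a-\zeta^1)_+}+\mean{\zeta^1-\zeta^\theta}}{r}.
  \end{equation}
  Both sides are deterministic functions of $t$. Integrate them against the
  law of $\zeta^1$. The first two terms of the numerator then add up to
  $\mathbb{E}\,|\zeta^1-a|\leq\sigma$, and~\eqref{eq:error}
  yields~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:cutoff}]
  For $t\leq a$ the first two terms of the numerator in~\eqref{eq:profile}
  again add up to at most $\sigma$, so~\eqref{eq:error}
  yields~\eqref{eq:lower}.

  For~\eqref{eq:upper}, take $n$ large enough for~\eqref{eq:coupling} and
  let $S\subseteq\Omega$. If $j\geq\lfloor r\rfloor$ is an integer, then
  $W^j\sim\pi$, and $Z^j=W^j$ unless $\gamma>r$. Hence
  \[
    \pi(S)-P^j(z,S)\leq g(\theta)\qquad\text{for all }z\in A_1 .
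  \]
  Let $t\geq a+2r$. On the event $\{\zeta^1\leq a+r\}$ we have
  $\lfloor t\rfloor-\zeta^1\geq\lfloor r\rfloor$ and $X^{\zeta^1}\in A_1$.
  The strong Markov property at $\zeta^1$ and Markov's inequality give
  \begin{align*}
    \pi(S)-\mu^t(S)
    &\leq\mean{\left(\pi(S)-P^{\lfloor t\rfloor-\zeta^1}(X^{\zeta^1},S)\right)
      \ind{\zeta^1\leq a+r}}+\prob{\zeta^1>a+r}\\
    &\leq g(\theta)+\frac{\mathbb{E}\,|\zeta^1-a|}{r}
    \leq g(\theta)+\frac1{2\theta}.
  \end{align*}
  Maximizing over $S$ proves~\eqref{eq:upper}.

  Since $\delta_n/\mean{\zeta_n^1}\to0$, Definition~\ref{def:cutoff} holds
  with $a_n=\mean{\zeta_n^1}$ and $b_n=2\delta_n$. As $\delta_n\geq2$, it
  also holds with the integers $\lfloor\mean{\zeta_n^1}\rfloor$ and
  $\lceil3\delta_n\rceil$.
\end{proof}

\begin{rmk}
  The bound~\eqref{eq:coupling} was used only at the possible values of
  $X^{\zeta^1}$. For a nearest-neighbor chain started outside $A_{n,1}$, it
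  is therefore enough to check it on the boundary of that set, as
  in~\cite[Remark~2.2]{LNS}.
\end{rmk}

\section{Some Applications}
\label{sec:apps}

Corollary~\ref{crl:cutoff} applies wherever~\cite[Corollary~1.3]{LNS} does.
We give two examples that clarify its error term and its hypotheses.

\subsection{The Coupon Collector Model}
\label{sec:coupon}

Let $n\geq2$ and $\Omega_n=\{0,\ldots,n\}$. The chain starts at $n$. From
$i$ it moves to $i-1$ with probability $i/n$, and otherwise it stays put.
The measure $\pi_n$ is the point mass at $0$. With $A_{n,\theta}=\{0\}$ for
all $\theta$ we have $\ell=0$ and $\gamma_n=0$, so we may take
$h(\theta)=1/\theta$ and $g=0$. The time $\zeta_n^1$ is a sum of independent
geometric variables with means $n/i$, $1\leq i\leq n$. Thus
\[
  \mean{\zeta_n^1}=n\log n+O(n),\qquad
  \sd{\zeta_n^1}^2\leq\sum_{i=1}^n\frac{n^2}{i^2}\leq2n^2 .
\]
Taking $\Delta_n=n$, we recover the classical cutoff at $n\log n$ with
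window $O(n)$.

\begin{rmk}
  Here $g=0$, while $D_n(t)=\prob{\zeta_n^1>t}>0$ for all $t\geq0$. So some
  term accounting for the fluctuations of $\zeta_n^1$ is necessary
  in~\eqref{eq:upper}. Such a term is missing from the intermediate bound
  $\mean{D_n(\zeta_n^1+\theta\delta_n)}\leq g(\theta)$ in the arXiv version
  of the proof of~\cite[Corollary~1.3]{LNS}. As shown above, the statement
  of that corollary is unaffected.
\end{rmk}

\subsection{A non-reversible walk with two corridors}
\label{sec:corridors}

For $n\geq2$, join a state $s$ to a state $o$ by two directed paths
\[
  s\to u_1\to\cdots\to u_{n-1}\to o,\qquad
  s\to v_1\to\cdots\to v_{n-1}\to o .
\]
The chain starts at $s$. From $s$ it moves to $v_1$ with probability $1/n$
and to $u_1$ otherwise, and it then advances one step at a time until it
reaches $o$. From $o$ it jumps to $s$ with probability $n^{-2}$ and
otherwise stays put. This chain is ergodic and not reversible. Stationarity
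gives $\pi_n(u_i)+\pi_n(v_i)=\pi_n(s)=n^{-2}\pi_n(o)$, whence
$\pi_n(o)=n/(n+1)$.

Let $A_{n,\theta}=\{o\}$ for $\theta<2$, and
$A_{n,\theta}=\{o,v_1,\ldots,v_{n-1}\}$ for $\theta\geq2$. Then
$\zeta_n^1=n$. For $\theta\geq2$, the time $\zeta_n^\theta$ equals $1$ with
probability $1/n$ and equals $n$ otherwise. Therefore
\[
  \sd{\zeta_n^1}=0,\qquad
  \mean{\zeta_n^1-\zeta_n^\theta}=1-\frac1n,\qquad
  \sd{\zeta_n^\theta}^2=\frac{(n-1)^3}{n^2}.
\]
A copy started at $o$ and a stationary copy already agree at time zero with
probability $n/(n+1)$. All our hypotheses thus hold with $\Delta_n=1$ and
$h(\theta)=g(\theta)=1/\theta$, and there is cutoff at time $n$ with window
$O(1)$.

The constant family $\{o\}$ would give the same conclusion. The point of the
larger family is that it violates~\eqref{eq:extra}: we have
$\sd{\zeta_n^\theta}\sim\sqrt n$ while $\delta_n=2$. Chebyshev's or
Cantelli's inequality for $\zeta_n^\theta$ then gives no useful bound on the
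scale of the window, whereas~\eqref{eq:path} still does.

\end{document}
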